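\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\kg}{\mathcal{KG}}

\begin{document}
\title{\bfseries A short proof of the Eugster--Mousset theorem\\ on coverings with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In 2018, Eugster and Mousset proved that the vertices of an $r$-edge-coloured
graph of order $n$ and independence number at most $\alpha$ can be covered by
$O(n^{1/\chi})$ monochromatic paths that use only $s<r$ of the colours, and that
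this order of magnitude is best possible. Here $\chi$ is the chromatic number of
the Kneser hypergraph $\kg^{(\alpha+1)}(r,r-s)$. Their bounds apply to general
families of bounded-degree graphs in place of paths.

We give short, self-contained proofs of both bounds in this generality. The lower
bound comes from a single construction, and the upper bound from a greedy covering
whose colours are chosen in advance. The proofs use neither the regularity lemma,
nor the Alon--Frankl--Lovász theorem, nor any earlier covering result.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of graphs and let $G$ be an edge-coloured graph. By a
\emph{piece} we mean a subgraph of $G$ that is isomorphic to a member of $\F$ and
has no two edges of different colours. A \emph{monochromatic $\F$-covering} is a
set of pieces, not necessarily disjoint, whose union contains every vertex of
$G$. The main examples are the family $\F_p$ of paths and the family $\F_c$ of
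cycles; as usual, $K_1$ and $K_2$ count as cycles.

The study of such coverings began with the observation of Gerencsér and Gyárfás
\cite{GG} that two monochromatic paths suffice for any $2$-colouring of $K_n$.
The number of pieces remains bounded for cycles and any fixed number of colours
\cite{EGP}, for host graphs of bounded independence number \cite{Sar}, and for
coverings of $K_n$ by connected regular graphs and single vertices \cite{SSS}.
The survey \cite{Gya} describes many further results.

The answer changes when the covering may use only some of the colours. Let
$c_{r,s}(G,\F)$ be the least $k$ such that, however the edges of $G$ are
$r$-coloured, some monochromatic $\F$-covering has at most $k$ pieces and uses at
most $s$ colours (or $\infty$ if there is no such $k$). Erd\H{o}s and Gyárfás
\cite{EG} showed that $c_{2,1}(K_n,\F_p)\leq 2\sqrt n$ and conjectured the bound
$\sqrt n$. Their conjecture was proved for large $n$ by Pokrovskiy, Versteegen,
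and Williams \cite{PVW}, and then for all $n$ by Chen and Chen (see \cite{LTY},
where the sharp bound for cycles is obtained). For general $r>s$, the order of
magnitude was found by Eugster and Mousset \cite{EM}. We know of no other proof
of their result, and the purpose of this note is to give a simpler one.

\subsection{Our results}

Let $c_{r,s,\alpha}(n,\F)$ be the maximum of $c_{r,s}(G,\F)$ over all $n$-vertex
graphs $G$ with independence number at most $\alpha$. The vertices of the
\emph{Kneser hypergraph} $\kg^{(\alpha+1)}(r,r-s)$ are the $(r-s)$-element
subsets of $\{1,\dotsc,r\}$, and its hyperedges are the families of $\alpha+1$
pairwise disjoint such sets. Throughout, $\chi$ denotes its chromatic number,
that is, the least number of classes in a partition of its vertices such that no
class contains a hyperedge. A family of graphs is \emph{$\Delta$-bounded} if none
of its members has a vertex of degree greater than $\Delta$.

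The first statement that we prove is \cite[Theorem 1]{EM}.

\begin{theorem}[Lower bound]\label{thm:lower}
  For all positive integers $r>s$ and $\alpha,\Delta,K$, there is a $c>0$ with
  the following property. If $\F$ is $\Delta$-bounded and no member of $\F$ has
  more than $K$ isolated vertices, then
  \[ c_{r,s,\alpha}(n,\F)\geq cn^{1/\chi}\qquad\text{for all $n\geq 1$.} \]
\end{theorem}

The second is \cite[Theorem 2]{EM}, except that the bound stated there has an
additional term $c_{r,r,\alpha}(n,\F)$, which our argument does not need.

\begin{theorem}[Upper bound]\label{thm:upper}
  For all positive integers $r>s$ and $\alpha,\Delta$ and all $\eps>0$, there is
  a $C>0$ with the following property. If $\F$ is $\Delta$-bounded and contains,
  for each integer $t\geq 1$, a bipartite graph $F$ with
  $\eps t\leq |V(F)|\leq t$, then
  \[ c_{r,s,\alpha}(n,\F)\leq Cn^{1/\chi}\qquad\text{for all $n\geq 1$.} \]
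\end{theorem}

In \cite{EM}, the additional term is bounded by means of the results of
\cite{Sar,SSS}. Without it, the applications follow at once. For $d\geq 2$, let
$\F_d$ consist of $K_1$ and the connected $d$-regular graphs.

\begin{corollary}[Paths, cycles, and regular graphs]\label{cor:main}
  Fix positive integers $r>s$ and $\alpha$, and let $\F$ be $\F_p$, $\F_c$, or
  $\F_d$ for a fixed $d\geq 2$. Then $c_{r,s,\alpha}(n,\F)=\Theta(n^{1/\chi})$.
\end{corollary}

Indeed, Theorem~\ref{thm:lower} applies with $K=1$. Theorem~\ref{thm:upper}
applies with $\eps=1/2$ for paths and cycles, and with $\eps=1/(2d)$ for $\F_d$,
because connected bipartite $d$-regular graphs exist for every even order that is
at least $2d$. For $\F_d$, the corollary was stated in \cite{EM} for $\alpha=1$.

The exponent is made explicit by the theorem of Alon, Frankl, and Lovász
\cite{AFL} (due to Lovász \cite{Lov} for $\alpha=1$), which says that
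\begin{equation}\label{eq:chi}
  \chi=\max{\{1,\;1+s-r+\lceil (s+1)/\alpha\rceil\}}.
\end{equation}
In particular, $c_{r,s}(K_n,\F_p)=\Theta(n^{1/\max{\{1,2+2s-r\}}})$. Neither of
our proofs uses \eqref{eq:chi}.

Let us say what we take from earlier work and what is different. The lower bound
in \cite{EM} relies on \eqref{eq:chi} and splits into three cases, each with its
own construction. We keep the two ingredients of those constructions: cliques
indexed by sets of colours, and levels of geometrically increasing size. The new
point is that an optimal colouring of the Kneser hypergraph can itself be used to
assign the cliques to the levels, which removes both the cases and the need for
\eqref{eq:chi}.

The upper bound in \cite{EM} starts from a covering that uses all the colours and
improves it repeatedly, measuring progress by a logarithmic potential function.
From that proof we take the idea of comparing $\chi-1$ scales with the chromatic
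number, and the double counting in Claim~\ref{cl:main}. However, we use the
chromatic number only once, to select the colours before any piece is chosen.
After that a greedy covering works, with no initial covering and no potential
function. Both proofs need a standard embedding lemma, which in \cite{EM} is
quoted as a consequence of the regularity lemma. Proofs by dependent random
choice are known \cite{Con,FS}, and for completeness we include a short version
of an argument of Lee \cite[Section 2]{Lee}.

Finally, Eugster and Mousset left open whether the word `bipartite' is needed in
the upper bound. It is. Let $\F$ consist of $K_1$ and the odd cycles, and let
$(r,s,\alpha)=(3,2,1)$, so that $\chi=3$. Split $K_n$ into nearly equal parts
$V_1,V_2,V_3$, use colour $i$ inside $V_i$, and use the colour different from $i$
and $j$ between $V_i$ and $V_j$. Every odd cycle of colour $i$ lies in $V_i$, so
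a covering that omits colour $i$ has at least $|V_i|\geq\lfloor n/3\rfloor$
pieces. The additional term does not compensate for this: the $3$-colour Ramsey
number of an odd cycle is linear in its length \cite{EGr}, so a greedy covering
gives $c_{3,3,1}(n,\F)=O(\log n)$.

\subsection{Notation}

Let $[k]=\{1,\dotsc,k\}$. Edges are always coloured with elements of $[r]$, and
we abbreviate $\K:=\kg^{(\alpha+1)}(r,r-s)$. A piece \emph{avoids} a set
$X\subseteq[r]$ if none of its edges has a colour in $X$. Thus a covering uses at
most $s$ colours if and only if there is an $X\in V(\K)$ that is avoided by all
its pieces.

\section{Proof of Theorem~\ref{thm:lower}}

Let $M:=|V(\K)|$ and $c:=1/(2M(K+\Delta M))$. If $n<M$, then $cn^{1/\chi}<1$ and
there is nothing to prove. Otherwise, put
\[ b:=\lfloor (n/M)^{1/\chi}\rfloor\geq n^{1/\chi}/(2M). \]
Fix a proper colouring $f\colon V(\K)\to[\chi]$, and note that $f$ is onto. As
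$Mb^\chi\leq n$, we can partition a set of $n$ vertices into parts $V_X$, one for
each $X\in V(\K)$, so that $|V_X|=b^{f(X)}$ when $f(X)<\chi$ and
$|V_X|\geq b^\chi$ when $f(X)=\chi$. We call $f(X)$ the \emph{level} of the
vertices in $V_X$. Define an edge-coloured graph $G$ by joining distinct vertices
$u\in V_X$ and $v\in V_Y$
\begin{itemize}
  \item by an edge with a colour from $X$, if $f(X)<f(Y)$;
  \item by an edge with a colour from $X\cap Y$, if $f(X)=f(Y)$ and
    $X\cap Y\neq\emptyset$.
\end{itemize}
There are no other edges. The vertices of an independent set all have the same
level, and they belong to parts indexed by pairwise disjoint sets. Since $f$ is
proper, there are at most $\alpha$ of them.

Now consider a monochromatic $\F$-covering of $G$ whose pieces all avoid some
$X\in V(\K)$, and let $\ell:=f(X)$. An edge at $V_X$ whose colour is not in $X$
must lead to a lower level, and the lower levels contain at most $Mb^{\ell-1}$
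vertices in total. Hence each piece has at most $\Delta Mb^{\ell-1}$ non-isolated
vertices in $V_X$, in addition to at most $K$ isolated ones. The number of pieces
is therefore at least
\[ \frac{|V_X|}{K+\Delta Mb^{\ell-1}}\geq\frac{b}{K+\Delta M}\geq cn^{1/\chi}, \]
as required.\qed

\section{Proof of Theorem~\ref{thm:upper}}

Let $G$ be an $r$-edge-coloured graph on $n$ vertices with independence number at
most $\alpha$. The case $t=1$ of the assumption on $\F$ shows that $K_1\in\F$ and
$\eps\leq 1$. Set
\[ \gamma:=\frac{1}{r(\alpha+1)^2}\qquad\text{and}\qquad
   L:=(\alpha+1)(4/\gamma)^{\Delta+1}. \]

\begin{definition}[Good set]
  For an integer $t\geq 1$, a set $X\in V(\K)$ is \emph{$t$-good} if, for every
  $U\subseteq V(G)$ with $|U|\geq Lt$, some piece avoiding $X$ contains at least
  $\eps t/2$ vertices of $U$.
\end{definition}

\begin{claim}\label{cl:main}
  For every integer $t\geq 1$, every hyperedge of $\K$ has a $t$-good member.
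\end{claim}

The claim is proved below; let us first deduce the theorem. Put
$b:=\lceil n^{1/\chi}\rceil$. By the claim, for each $\ell\in[\chi-1]$ the
vertices of $\K$ that are not $b^\ell$-good form a class containing no hyperedge.
By the definition of $\chi$, these $\chi-1$ classes do not cover $V(\K)$. So we
can fix an $X\in V(\K)$ that is $b^\ell$-good for all $\ell\in[\chi-1]$.

We now cover $G$ greedily by pieces avoiding $X$, in stages
$\ell=\chi-1,\chi-2,\dotsc,1$. In stage $\ell$, as long as at least $Lb^\ell$
vertices are uncovered, we add a piece that contains at least $\eps b^\ell/2$ of
them. At most $Lb^{\ell+1}$ vertices are uncovered when this stage begins (for
the first stage, because $n\leq b^\chi$), so the stage uses at most $2Lb/\eps$
pieces. After all the stages (there are none if $\chi=1$), at most $Lb$ vertices
remain, and we cover each of them by a copy of $K_1$. The resulting covering uses
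at most $s$ colours and has at most
\[ 2\chi Lb/\eps\leq (4\chi L/\eps)\,n^{1/\chi} \]
pieces.\qed

\subsection{Proof of Claim~\ref{cl:main}}

We begin with the embedding lemma. As mentioned in the introduction, its proof
follows Lee \cite{Lee}, who credits the weighting by reciprocals to Alon,
Krivelevich, and Sudakov \cite{AKS}.

\begin{lemma}\label{lemma:embedding}
  Let $0<\gamma\leq 1$, and let $H$ be a bipartite graph with parts $A,B$ of size
  $m$ and at least $\gamma m^2$ edges. Let $F$ be a bipartite graph with parts
  $P,Q$, maximum degree at most $\Delta$, and
  $1\leq |V(F)|\leq(\gamma/4)^{\Delta+1}m$. Then $F$ has an embedding in $H$ that
  maps $P$ into $A$.
\end{lemma}

\begin{proof}
  At least $\gamma m/2$ vertices of $B$ have degree at least $\gamma m/2$, as the
  others account for at most $\gamma m^2/2$ edges. Choose one such vertex $v$
  uniformly at random, and then a uniformly random injection
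  $\phi\colon P\to N_H(v)$; note that $|P|\leq\gamma m/4$. For $y\in Q$, let
  $C_y$ be the set of vertices of $B$ that are adjacent to all of
  $\phi(N_F(y))$. It contains $v$, so it is nonempty.

  Let $x_1,\dotsc,x_d$ be the neighbours of $y$, where $0\leq d\leq\Delta$, and
  consider a tuple $(a_1,\dotsc,a_d)\in A^d$ with exactly $q\geq 1$ common
  neighbours in $B$. In order that $\phi(x_i)=a_i$ for all $i$, the vertex $v$
  must be one of these $q$ vertices. Moreover, given $v$ and the earlier images,
  each $\phi(x_i)$ is uniform on a set of size at least
  $|N_H(v)|-|P|\geq\gamma m/4$. So this event has probability at most
  $q(4/(\gamma m))^{d+1}$, and when it occurs we have $|C_y|=q$. Summing over the
  at most $m^d$ tuples gives
  \[ \mathbf E\bigg[\frac{1}{|C_y|}\bigg]
     \leq m^d\Big(\frac{4}{\gamma m}\Big)^{d+1}
     \leq\frac{(4/\gamma)^{\Delta+1}}{m}\leq\frac{1}{|V(F)|}. \]
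  Hence we can fix $\phi$ so that $\sum_{y\in Q}1/|C_y|\leq 1$. List $Q$ as
  $y_1,y_2,\dotsc$ in nondecreasing order of $|C_y|$. Then $j/|C_{y_j}|\leq 1$
  for every $j$, so we can successively map each $y_j$ to an unused vertex of
  $C_{y_j}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:main}]
  Suppose that no member of the hyperedge $\{X_1,\dotsc,X_{\alpha+1}\}$ is
  $t$-good, and let $U_1,\dotsc,U_{\alpha+1}$ be sets witnessing this. Let $m$ be
  the integer $(4/\gamma)^{\Delta+1}t$. As $|U_i|\geq Lt=(\alpha+1)m$, we can
  choose pairwise disjoint sets $A_i\subseteq U_i$ of size $m$.

  Each of the $m^{\alpha+1}$ transversals of $A_1,\dotsc,A_{\alpha+1}$ spans an
  edge of $G$, and each edge lies in at most $m^{\alpha-1}$ transversals. Thus at
  least $m^2$ edges join two different sets $A_i$, and so for some $i\neq j$ and
  $k\in[r]$ there are at least $\gamma m^2$ edges of colour $k$ between $A_i$ and
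  $A_j$. As $X_i\cap X_j=\emptyset$, we may assume that $k\notin X_i$.

  Take a bipartite $F\in\F$ with $\eps t\leq|V(F)|\leq t$.
  Lemma~\ref{lemma:embedding} gives a copy of $F$ in colour $k$ whose larger part
  lies in $A_i$. This piece avoids $X_i$ and contains at least $\eps t/2$
  vertices of $U_i$, contrary to the choice of $U_i$.
\end{proof}

\end{document}
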